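# ON THE DUALITY GAP IN INFORMATIONALLY ROBUST MECHANISM DESIGN

Claude

*Autonomous unpublished manuscript*

Finite mechanism design problems with a status quo and the possibility of compensation among the agents are considered. An exact formula for the max guarantee in terms of the min potential is proved. It yields a necessary and sufficient condition for their equality, and a minimax theorem that holds even when they differ.

Suppose that a designer knows the distribution of the payoff-relevant state, but neither the agents' information nor the equilibrium they will play. Brooks and Du [5] attach two numbers to this problem. The *max guarantee* $G$ is the largest payoff that one mechanism can ensure over all information structures and equilibria. The *min potential* $P$ is the optimal Bayesian payoff under the least favorable information structure. Always $G\le P$, and the standard way of proving a mechanism robustly optimal is to find an information structure that closes the gap. This raises the question of when the gap can be closed, and of what $G$ is when it cannot.

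We answer both questions for a class of problems that contains welfare maximization with bounded, budget-balanced transfers, for any finite numbers of agents, states and decisions. Bilateral trade and public projects are included. The main results are Theorem 2.6 and Corollary 2.7. They assert that, for a prior $\mu$,

$$G(\mu)=\inf\{P(\mu-q):\ q\in D,\ q<\mu\}.$$

Here $P$ is extended by homogeneity and $D$ is an explicit polyhedral cone, generated by the common beliefs at which no agent can gain while all the others opt out. Thus the whole gap is produced by a single public signal.

The equality $G=P$ is known in a number of models. For common-value auctions see [1, 3] and the related paper [9]. For auctions with an arbitrary joint distribution of values see [2, 5], and for particular models of public expenditure and bilateral trade see [4, 5]. The works closest to ours are [5] and [6]. In [5] the numbers $G$ and $P$ are bounded by two families of linear programs, and [6] shows that each bound is tight. The programs are not dual to each other: they use local deviations in opposite directions and have different boundary conditions. We know of no earlier formula for the gap, or criterion for its absence. That joint refusal can be an equilibrium is a familiar observation, and it gives the easy inequality in the formula. The new assertion is that there is no other obstruction.

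Our Lemmas 2.2 and 2.5 rest on the local deviations used in [5]. Between these lemmas we have to smooth a generalized solution of a system of linear differential inequalities. Averaging shifted solutions, so that derivatives may be replaced by finite differences, is a technique of Krylov [11], carried out in domains with a barrier by Dong and Krylov [8, Theorem 2.17]. Here the inequalities must survive on the boundary of an orthant, including its vertex, and this is the main difficulty.

Section 1 contains the model, the upper bound for $G$, and examples with a positive gap. In Section 2 we prove the matching lower bound and compute $G$ for a common-value public project. Remark 1.4 and Examples 2.9 and 2.10 show that none of the hypotheses of the formula can be omitted.

**1. Deadlock and an upper bound for the guarantee.** There are $N\ge2$ agents, a finite set $\Theta$ of states and a finite set $\Omega=\{0,1,\dots,d\}$ of outcomes. The payoffs of agent $i$ and of the designer are $u_i(\omega,\theta)$ and $w(\omega,\theta)$. Every agent's outside option is worth zero. Outcome $0$ is a *status quo*, which means that $u_i(0,\cdot)=0$ for all $i$. Subtracting a function of $\theta$ from $w$, we also arrange that $w(0,\cdot)=0$.

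By $|\cdot|$ we denote the sum of the absolute values of the coordinates. Inequalities between vectors, strict ones included, hold in every coordinate. A scalar added to or compared with a vector stands for a constant vector. A lottery is identified with the vector of probabilities of the outcomes $1,\dots,d$, that is, with a point of

$$\Delta=\{m\in\mathbb R^d_+:|m|\le1\}.$$

Define linear maps $U_i,W:\mathbb R^d\to\mathbb R^\Theta$ by

$$U_im(\theta)=\sum_{\omega=1}^d u_i(\omega,\theta)m(\omega),\qquad Wm(\theta)=\sum_{\omega=1}^d w(\omega,\theta)m(\omega).$$

A *mechanism* $M$ consists of finite action sets $A_i$ and a map $m:\prod_iA_i\to\Delta$. As in [5], all mechanisms are required to be *participation secure*: each agent $i$ has an action $0_i$, called opting out, such that $U_im(0_i,a_{-i})\ge0$ for all $a_{-i}$.

An *information structure* $I$ with prior $\mu\in\mathbb R^\Theta_+$ consists of finite sets of types $S_i$ and a map $\sigma:\prod_iS_i\to\mathbb R^\Theta_+$ with $\sum_s\sigma(s)=\mu$. It is convenient not to require $|\mu|=1$. A strategy of agent $i$ assigns a mixed action to each of his types. If a strategy profile $b$ produces the average lottery $z(s)$ at the type profile $s$, then agent $i$ receives $\sum_s\sigma(s)\cdot U_iz(s)$, and the designer receives

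$$J(M,I,b)=\sum_s\sigma(s)\cdot Wz(s).$$

The Nash equilibria of this finite game form a nonempty compact set. For $\mu>0$ put

$$G(\mu)=\sup_M\inf_I\min_bJ,\qquad \hat G(\mu)=\inf_I\sup_M\min_bJ,\qquad P(\mu)=\inf_I\sup_M\max_bJ,$$

where $I$ has prior $\mu$ and $b$ runs through the equilibria. These functions are positively homogeneous, and

$$0\le G\le\hat G\le P\le|\mu|\max|w|.$$

The value of $P$ does not change if participation security is replaced with interim individual rationality. Indeed, one can add to an individually rational direct mechanism a veto that triggers the status quo.

Given $I_1$ and $I_2$ with priors $\mu_1$ and $\mu_2$, let $I_1+I_2$ be the structure whose type sets are the disjoint unions of theirs, with zero weight on profiles that mix the two parts. Its prior is $\mu_1+\mu_2$, and it describes a public signal telling which part is being played. For any $M$, its equilibria are the pairs of equilibria for $I_1$ and $I_2$, and the payoffs add. This gives the following.

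LEMMA 1.1. *For $\mu_1,\mu_2>0$ we have $P(\mu_1+\mu_2)\le P(\mu_1)+P(\mu_2)$. Hence $P$ is convex and continuous on $\{\mu>0\}$.*

Introduce the polyhedral cones

$$K_i=\{m\in\mathbb R_+^d:U_im\ge0\},\qquad K^i=\bigcap_{j\ne i}K_j,\qquad K=\bigcap_jK_j,$$

$$D=\{q\in\mathbb R_+^\Theta:\ q\cdot U_im\le0\ \text{ for all } i \text{ and all } m\in K^i\}.$$

We call $D$ the *deadlock cone*. For $\mu>0$ set

$$V(\mu)=\inf\{P(\mu-q):\ q\in D,\ q<\mu\}.\tag{1.1}$$

Since $0\in D$, we have $0\le V\le P$.

ASSUMPTION 1.2. If $q\in D$ and $m\in K$, then $q\cdot Wm\le0$.

THEOREM 1.3. *Under Assumption 1.2, we have $G\le\hat G\le V$.*

PROOF. Take $q\in D$ with $q<\mu$. Let $I_0$ be the structure with prior $q$ and one type for each agent. In any mechanism, the lottery $m(0)$ chosen when everybody opts out lies in $K$, while $m(a_i,0_{-i})\in K^i$. Therefore

$$q\cdot U_im(a_i,0_{-i})\le0\le q\cdot U_im(0).$$

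Thus it is an equilibrium for $I_0$ that everybody opts out. The designer's payoff in it is $q\cdot Wm(0)\le0$. Consequently, for every $I$ with prior $\mu-q$,

$$\sup_M\min_bJ(M,I_0+I,b)\le\sup_M\max_bJ(M,I,b).$$

Taking the infimum over $I$ and $q$ finishes the proof. $\square$

REMARK 1.4. Assumption 1.2 holds whenever the designer maximizes weighted welfare, $w=\sum_i\alpha_i(\theta)u_i$. Indeed, for $q\in D$ and $m\in K$ we have $U_im\ge0$ and $q\cdot U_im\le0$, so that every $U_im$ vanishes on the support of $q$.

It also holds for all $w$ whenever the number

$$\max_{m\ge0,\ |m|=1}\ \min_{i,\theta}\ U_im(\theta)$$

is not zero. If this number is positive, then $D=\{0\}$, and if it is negative, then $K=\{0\}$. Adding a constant to all $u_i(\omega,\theta)$ with $\omega\ne0$ adds the same constant to the number, so the exceptional payoff arrays have Lebesgue measure zero.

Finally, the assumption is necessary for the inequality $G\le V$ to hold at all priors. For $m\in K\cap\Delta$ the constant mechanism $m$ is participation secure. Hence $G\le V$ implies, for $q\in D$ and $\varepsilon>0$,

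$$(q+\varepsilon\mu)\cdot Wm\le G(q+\varepsilon\mu)\le\varepsilon P(\mu),$$

and we can let $\varepsilon\downarrow0$.

EXAMPLE 1.5. A project is worth $v_i(\theta)$ to agent $i$, net of his share of the cost. Transfers satisfy $\sum_it_i=0$ and $|t_i|\le B$, where $B>0$. The outcomes are the pairs consisting of a decision and either the zero transfer or a vertex of this polytope. A lottery matters only through the probability $\pi$ of the project and the mean transfers $t$. Agent $i$ receives $\pi v_i+t_i$, and the designer receives $\pi\sum_iv_i$.

Let $\underline v_j=\min_\theta v_j(\theta)$. The constraints defining $K^i$ are $t_j\ge-\pi\underline v_j$ for $j\neq i$, and for small $\pi$ they can all hold with equality. Hence

$$D=\Big\{q\ge0:\ q\cdot\Big(v_i+\sum_{j\ne i}\underline v_j\Big)\le0\ \text{ for all } i\Big\}.\tag{1.2}$$

If the value is common, $v_i=v$ for all $i$, then

$$P(\mu)=N(\mu\cdot v)_+.\tag{1.3}$$

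The upper bound comes from giving the agents no information. For the lower bound, given $I$, ask the agents for their types, make no transfers, and carry out the project if nobody opts out and $\sigma(s)\cdot v>0$. Truthful reporting gives every agent his best decision at every $s$, so it is an equilibrium. It yields $N\sum_s(\sigma(s)\cdot v)_+\ge N(\mu\cdot v)_+$.

EXAMPLE 1.6. Bilateral trade is the case $N=2$, $v_1=v$, $v_2=-c$ of Example 1.5. Let $B\ge\max(|v(\theta)|,|c(\theta)|)$ for all $\theta$, and suppose that in some state $\bar\theta$

$$\min v\le c(\bar\theta)<v(\bar\theta)\le\max c.$$

Let $\mu>0$, $|\mu|=1$ and $\varepsilon=1-\mu(\bar\theta)$. By (1.2), the unit mass at $\bar\theta$ lies in $D$. Thus Theorem 1.3 gives $G(\mu)\le\varepsilon\max|w|$. On the other hand,

$$P(\mu)\ge v(\bar\theta)-c(\bar\theta)-O(\varepsilon),\tag{1.4}$$

so the gap can be nearly the entire surplus.

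We prove (1.4) by a contagion argument of the kind used in [7, 10]. Post the price $(v(\bar\theta)+c(\bar\theta))/2$ and trade if both agents accept. Each agent then gains the same amount $g>0$ in state $\bar\theta$, and loses at most some $H\ge 0$ in other states. Given $I$, mark types one at a time, for as long as possible. An unmarked type $s_i$ may be marked if

$$g\Pr(s_i,\ \theta=\bar\theta,\ \text{the other type is unmarked})<H\Pr(s_i,\ \theta\ne\bar\theta).$$

The events on the left, taken at the moments of marking, cover the event that $\theta=\bar\theta$ and one of the two types is eventually marked. This event therefore has probability at most $2H\varepsilon/g$. Take an equilibrium of the game in which the types left unmarked must accept. Accepting gives each of them a nonnegative payoff, since otherwise it could be marked. Hence this is an equilibrium of the unrestricted game, and (1.4) follows.

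**2. Smoothing up to the boundary and the formula for the guarantee.** For the lower bound we need every group of $N-1$ agents to be able to gain, possibly at the expense of the remaining agent.

ASSUMPTION 2.1. For each $i$ there is $g_i\in\mathbb R_+^d$ such that $U_jg_i>0$ for all $j\ne i$.

This holds if agent $i$ can make a payment, however small, to each of the others while the decision stays at the status quo. No outside subsidy is involved.

Let $Q=(0,\infty)^N$ and $\rho(x)=\min_ix_i$. Note that $|x|=\sum_ix_i$ on $\bar Q$. For $\mathbb R^d$-valued functions define

$$Lm=\sum_iU_i\partial_im+Wm.$$

We call $m:\bar Q\to\mathbb R^d_+$ *admissible* if it is continuously differentiable on $\bar Q$ with bounded derivatives and

$$U_im(x)\ge0\qquad\text{whenever } x_i=0.$$

Admissible functions form a convex cone.

We first express a linear lower bound for $P$ as a differential inequality.

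LEMMA 2.2. *Let $\lambda\in\mathbb R^\Theta$ satisfy $\lambda\cdot\nu\le P(\nu)$ for all $\nu>0$. Then there is a Borel function $n:\mathbb R^N\to\Delta$, vanishing outside $Q$, such that*

$$Ln\ge\lambda1_Q\tag{2.1}$$

*in the sense of distributions on $\mathbb R^N$.*

PROOF. Fix an integer $k\ge1$ and put $h=1/k$ and $S=\{1,\dots,k^2\}^N$. Extend each $z:S\to\Delta$ by zero outside $S$. For a probability distribution $\sigma$ on $S\times\Theta$ set

$$\Phi(\sigma,z)=\sum_{s\in S}\sigma(s)\cdot\Big[Wz(s)+h^{-1}\sum_iU_i\big(z(s)-z(s-e_i)\big)-\lambda\Big],$$

where $e_i$ are the coordinate vectors.

Suppose that $\sigma$ has full support, and regard it as an information structure with prior $\nu=\sum_s\sigma(s)$. Some mechanism has an equilibrium for $\sigma$ with $J\ge\lambda\cdot\nu-h$. Let $z(s)$ be its average lottery. Agent $i$ cannot gain by playing as type $s_i-1$ when $s_i\ge2$ and opting out when $s_i=1$. Opting out pays at least zero, so

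$$\sum_s\sigma(s)\cdot U_i\big(z(s)-z(s-e_i)\big)\ge0.$$

Thus $\max_z\Phi(\sigma,z)\ge-h$. By continuity this is true for all $\sigma$. The function $\Phi$ is affine in each argument, and both arguments range over polytopes. By the minimax theorem, there is a single $z$ for which the expression in square brackets is at least $-h$ for all $s\in S$.

Put $n_k(x)=z(\lceil x_1/h\rceil,\dots,\lceil x_N/h\rceil)$. Then on $(-\infty,k]^N$,

$$Wn_k(x)+h^{-1}\sum_iU_i\big(n_k(x)-n_k(x-he_i)\big)\ge(\lambda-h)1_Q(x),$$

both sides being zero outside $Q$. A subsequence of $n_k$ converges weakly-$*$ in $L^\infty(\mathbb R^N)$ to a $\Delta$-valued function $n$ that vanishes outside $Q$. Multiply the last inequality by a nonnegative test function, integrate, move the differences onto the test function, and pass to the limit. The result is (2.1). $\square$

Shifting $n$ into $Q$ and mollifying produces an admissible function. However, this function vanishes near $\partial Q$, where the inequality $Lm\ge\lambda$ is in general lost. The following barrier repairs the loss in a layer that is thin compared with the distance to the vertex. Set

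$$r(x)=\frac{|x|}{1+|x|},\qquad \Gamma(\delta,a)=\{x\in\bar Q:\ |x|\ge a,\ \rho(x)\le\delta r(x)\}.$$

LEMMA 2.3. *Let Assumption 2.1 hold. Then for all $\delta,a\in(0,1)$ there is an admissible $\psi$ such that on $\bar Q$*

$$|\psi|\le C\delta,\qquad L\psi\ge1_{\Gamma(\delta,a)}-C\delta,$$

*where $C$ is independent of $\delta$ and $a$.*

PROOF. Scale the $g_i$ so that $U_jg_i\ge1$ for $j\ne i$. Fix smooth nondecreasing functions $\beta$ and $\xi$ on $[0,\infty)$ such that

$$\beta(t)=t\ \text{ on }[0,1],\qquad\beta=2\ \text{ on }[3,\infty),\qquad\xi=0\ \text{ on }[0,1/2],\qquad\xi=1\ \text{ on }[1,\infty).$$

For $x\ne0$ let $\chi_i(x)=\xi(|x|/a)\,\xi(Nx_i/|x|)$. This function vanishes near the origin and on the face $x_i=0$. It equals $1$ if $|x|\ge a$ and $x_i$ is a largest coordinate of $x$. Moreover, $|\nabla\chi_i|\le C/|x|$, because $\xi'(|x|/a)=0$ for $|x|\ge a$. Define $\psi(0)=0$ and

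$$\psi=\delta r\sum_i\sum_{j\ne i}\chi_i\,\beta(t_j)\,g_i,\qquad t_j=\frac{x_j}{\delta r}.$$

Then $\psi$ is smooth, $\psi\ge0$ and $|\psi|\le C\delta$. On the face $x_l=0$ only the $g_i$ with $i\ne l$ occur, so $U_l\psi\ge0$ there. Next,

$$\partial_l\big(\delta r\chi_i\beta(t_j)\big)=\chi_i\beta'(t_j)1_{l=j}+\delta\Big[r\beta(t_j)\partial_l\chi_i+\chi_i\big(\beta(t_j)-t_j\beta'(t_j)\big)\partial_lr\Big].$$

Since $r\le|x|$ and $|\partial_lr|\le1$, the expression in square brackets is bounded independently of $\delta$ and $a$. Hence $\psi$ is admissible and

$$L\psi\ge\sum_i\sum_{j\ne i}\chi_i\,\beta'(t_j)\,U_jg_i-C\delta.$$

All terms of the sum are nonnegative. For $x\in\Gamma(\delta,a)$ choose distinct $i$ and $j$ such that $x_i$ is a largest and $x_j$ a smallest coordinate. Then $\chi_i=1$ and $t_j\le1$, so the corresponding term is at least $1$. $\square$

The deadlock cone enters only at the vertex. There we use a linear solution, and we pass from it to $n$ slowly, on a logarithmic scale.

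THEOREM 2.4. *Let Assumption 2.1 hold. Suppose that a Borel function $n:\mathbb R^N\to\Delta$ vanishes outside $Q$ and satisfies (2.1), and that*

$$\lambda\cdot q\le0\qquad\text{for all } q\in D.\tag{2.2}$$

*Then for every $\varepsilon>0$ there is an admissible $m:\bar Q\to\Delta$ such that $Lm\ge\lambda-\varepsilon$ everywhere on $\bar Q$.*

PROOF. The cone $\sum_iU_iK^i-\mathbb R^\Theta_+$ is finitely generated, hence closed, and its polar is $D$. By (2.2) and the bipolar theorem it contains $\lambda$. Thus there are $m_i\in K^i$ with

$$\sum_iU_im_i\ge\lambda.\tag{2.3}$$

The function $\ell(x)=\sum_ix_im_i$ is admissible, since on the face $x_j=0$ it is a nonnegative combination of elements of $K_j$.

Take $\delta\in(0,1)$. The constants $C$ below do not depend on $\delta$. Put

$$\eta=\frac{\delta}{\ln(4/\delta)}\le\delta,\qquad a=\frac\delta8\,e^{-2/\eta}.$$

Fix a smooth nonincreasing function $\varphi$ with $\varphi=1$ on $(-\infty,-2]$, $\varphi=0$ on $[0,\infty)$ and $|\varphi'|\le1$. Set $f(t)=\varphi(\eta\ln(4t/\delta))$ for $t>0$ and $f(t)=1$ for $t\le0$. Then $f$ is smooth and nonincreasing, and

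$$f=1\ \text{ on }(-\infty,2a],\qquad f=0\ \text{ on }[\delta/4,\infty),\qquad|tf'(t)|\le\eta.\tag{2.4}$$

The function $m^{(1)}(x)=f(|x|)\ell(x)$ is admissible. Since $|\ell(x)|\le C|x|$, relations (2.3) and (2.4) give

$$|m^{(1)}|\le C\delta,\qquad Lm^{(1)}\ge f(|x|)\lambda-C\delta.\tag{2.5}$$

Next, let $\tau$ be a random variable with $\Pr(\tau>t)=f(t)$. Let $Z$ be an independent random vector with a density in $C_0^\infty((0,1)^N)$. The random shift

$$Y=(\tau,\dots,\tau)+aZ$$

has a density $\zeta\in C_0^\infty(Q)$. The function $m^{(2)}=n*\zeta$ takes values in $\Delta$, is smooth with bounded derivatives, and vanishes on $\partial Q$. So it is admissible. By (2.1),

$$Lm^{(2)}\ge F\lambda,\qquad F(x):=\Pr(x-Y\in Q).\tag{2.6}$$

We claim that the function $E(x)=1-F(x)-f(|x|)$ satisfies

$$0\le E\le1_{\Gamma(\delta,a)}+\delta\qquad\text{on }\bar Q.\tag{2.7}$$

Write $\rho=\rho(x)$. The event $x-Y\in Q$ implies $\tau<\rho$ and is implied by $\tau\le\rho-a$. Therefore

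$$f(|x|)\le f(\rho)\le1-F(x)\le f(\rho-a)\le f(\rho/2).$$

For the last step, note that $\rho-a\ge\rho/2$ if $\rho\ge2a$, and $f(\rho/2)=1$ otherwise. It follows that

$$0\le E(x)\le f(\rho/2)-f(|x|)\le1.$$

This proves (2.7) on $\Gamma(\delta,a)$. If $|x|<a$, then $f(|x|)=1$ and $E(x)=0$. It remains to consider $x$ with $\rho>\delta r(x)$. If $|x|\ge1$, then $\rho/2\ge\delta/4$, and again $E(x)=0$. If $|x|<1$, then $\rho/2\ge\delta|x|/4$, and (2.4) gives

$$E(x)\le\eta\ln\frac{|x|}{\rho/2}\le\eta\ln\frac4\delta=\delta.$$

The claim is proved.

Now let $\Lambda=\max_\theta|\lambda(\theta)|$, take $\psi$ from Lemma 2.3, and set

$$\bar m=m^{(1)}+m^{(2)}+\Lambda\psi.$$

This function is admissible, and $|\bar m|\le1+C_1\delta$ with $C_1$ independent of $\delta$. By (2.5)–(2.7),

$$L\bar m\ge\lambda-E\lambda+\Lambda1_{\Gamma(\delta,a)}-C\delta\ge\lambda-(C+\Lambda)\delta.$$

For small $\delta$ the function $m=\bar m/(1+C_1\delta)$ has the required properties. $\square$

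To obtain a finite mechanism we must also cut off the orthant at infinity. This is done by one more averaging, with a growing radius.

LEMMA 2.5. *Let $m:\bar Q\to\Delta$ be admissible and let $Lm\ge\lambda$ on $\bar Q$. Then $G(\mu)\ge\lambda\cdot\mu$ for all $\mu>0$.*

PROOF. We may assume that $|\mu|=1$. Take $\gamma\in(0,1)$. In this proof the constants $C$ may depend on $m$, but not on $\gamma$. Put $R(t)=e^{\gamma t}-1$ and

$$\tilde m(x)=\int_{[0,1]^N}m(y)\,dz,\qquad y_i=x_i+R(x_i)z_i.$$

The function $\tilde m$ is $\Delta$-valued and continuously differentiable. Since $R(0)=0$, we have $U_i\tilde m\ge0$ on the face $x_i=0$. Furthermore,

$$\partial_i\tilde m(x)=\int\partial_im(y)\,dz+\gamma e^{\gamma x_i}\int z_i\,\partial_im(y)\,dz.\tag{2.8}$$

Both integrals in (2.8) are bounded in norm by $H=\max_i\sup|\partial_im|$. When $x_i>0$, integration by parts in $z_i$ shows that they are also bounded by $2/R(x_i)$. Hence they are bounded by

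$$\frac{H+2}{1+R(x_i)}=(H+2)e^{-\gamma x_i}.$$

With $T=\gamma^{-1}\ln(1/\gamma)$, we conclude that

$$L\tilde m\ge\lambda-C\gamma\ \text{ on }\bar Q,\qquad|\partial_i\tilde m(x)|\le C\gamma\ \text{ if }x_i=T.\tag{2.9}$$

Let $h=T/k$ with an integer $k$. Consider the mechanism with action sets $\{0,h,\dots,T\}$ and outcome function $\tilde m$. It is participation secure. For an action profile $x$, let $x^{(i)}$ be obtained by replacing $x_i$ with $\min(x_i+h,T)$. If $k$ is large, then for all $x$ and $i$,

$$\big|h^{-1}\big(\tilde m(x^{(i)})-\tilde m(x)\big)-\partial_i\tilde m(x)\big|\le C\gamma.$$

For $x_i<T$ this follows from the uniform continuity of $\partial_i\tilde m$ on $[0,T]^N$, and for $x_i=T$ from (2.9). Thus at every action profile

$$W\tilde m(x)+h^{-1}\sum_iU_i\big(\tilde m(x^{(i)})-\tilde m(x)\big)\ge\lambda-C\gamma.\tag{2.10}$$

Take any information structure with prior $\mu$ and any equilibrium. Average (2.10) with respect to the resulting distribution of $(x,\theta)$. The $i$th term of the sum has nonpositive mean, since agent $i$ cannot gain by always replacing his action $x_i$ with $\min(x_i+h,T)$. Therefore $J\ge\lambda\cdot\mu-C\gamma$. As $\gamma$ is arbitrary, the lemma follows. $\square$

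We can now prove the main result.

THEOREM 2.6. *Under Assumption 2.1, we have $G\ge V$. If Assumption 1.2 also holds, then for every $\mu>0$*

$$G(\mu)=\inf\{P(\mu-q):\ q\in D,\ q<\mu\}\tag{2.11}$$

*and*

$$\sup_M\inf_I\min_bJ(M,I,b)=\inf_I\sup_M\min_bJ(M,I,b).\tag{2.12}$$

PROOF. Since $D$ is a convex cone, Lemma 1.1 implies that $V$ is subadditive and positively homogeneous on the open set $\{\nu>0\}$. It is finite there, so it has a subgradient $\lambda$ at $\mu$. By homogeneity,

$$\lambda\cdot\mu=V(\mu),\qquad\lambda\cdot\nu\le V(\nu)\le P(\nu)\quad\text{for all }\nu>0.\tag{2.13}$$

For $q\in D$ and $\varepsilon>0$, definition (1.1) gives

$$\lambda\cdot(q+\varepsilon\mu)\le V(q+\varepsilon\mu)\le\varepsilon P(\mu).$$

Letting $\varepsilon\downarrow0$, we obtain (2.2). By Lemma 2.2 and Theorem 2.4, for every $\varepsilon>0$ there is an admissible $m:\bar Q\to\Delta$ with $Lm\ge\lambda-\varepsilon$. Lemma 2.5 then yields $G(\mu)\ge V(\mu)-\varepsilon|\mu|$. Hence $G\ge V$. Together with Theorem 1.3 this gives $G=\hat G=V$, which is (2.11) and (2.12). $\square$

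COROLLARY 2.7. *Let Assumptions 1.2 and 2.1 hold. Then:*

(i) *$G(\mu)=P(\mu)$ if and only if $P$ has a subgradient $\lambda$ at $\mu$ such that $\lambda\cdot q\le0$ for all $q\in D$;*

(ii) *$G=P$ at all priors if and only if $P(q+\varepsilon)\to0$ as $\varepsilon\downarrow0$ for each $q$ in a finite set generating $D$;*

(iii) *if $\sum_iU_im_i>0$ for some $m_i\in K^i$, then $G=P$ at all priors. In this case Assumption 1.2 holds automatically for every $w$.*

PROOF. If $G(\mu)=P(\mu)$, then the vector $\lambda$ in (2.13) is a subgradient of $P$ at $\mu$, and it satisfies (2.2). Conversely, given such a subgradient, for $q\in D$ with $q<\mu$ we have $P(\mu-q)\ge P(\mu)-\lambda\cdot q\ge P(\mu)$. This proves (i).

If $G=P$ at all priors and $q\in D$, then $P(q+\varepsilon)=V(q+\varepsilon)\le\varepsilon P(1)$. Conversely, if $P(q+\varepsilon)\to0$ for the generators, then by Lemma 1.1 the same is true for all $q\in D$. For $q<\mu$ we let $\varepsilon\downarrow0$ in

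$$P(\mu+\varepsilon)\le P(\mu-q)+P(q+\varepsilon)$$

and obtain $P(\mu)\le P(\mu-q)$. This proves (ii).

The condition in (iii) forces $D=\{0\}$. $\square$

EXAMPLE 2.8. Return to the common-value project of Example 1.5. Suppose that $\underline v=\min v<0$ and put $\kappa=(N-1)|\underline v|$. By (1.2), (1.3) and (2.11),

$$G(\mu)=N\Big(\min\big\{(\mu-q)\cdot v:\ 0\le q\le\mu,\ q\cdot(v-\kappa)\le0\big\}\Big)_+.$$

Linear programming duality, with a multiplier $\alpha$ for the last constraint, turns this into

$$G(\mu)=N\Big(\max_{\alpha\ge0}\sum_\theta\mu(\theta)\min\big\{v(\theta),\ \alpha(v(\theta)-\kappa)\big\}\Big)_+.$$

The answer does not depend on the bound $B>0$ on transfers. For instance, let $N=2$, and let $v$ equal $3$ with probability $p$ and $-1$ otherwise. Then

$$G=6(2p-1)_+,\qquad P=2(4p-1)_+,$$

so the gap is positive exactly when $1/4<p<1$.

EXAMPLE 2.9. Formula (2.11) may fail without Assumption 2.1. In the last instance take $p=1/2$ and add a third agent who receives zero from all the old outcomes. Add also an outcome that pays him $1$ and pays zero to the other agents and to the designer. Then $D=\{0\}$, so Assumption 1.2 holds and $V=P$. The argument for (1.3) still gives $P=2$.

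However, without information, neither of agents 1 and 2 can obtain a positive payoff while the other opts out. Every mechanism therefore has an equilibrium in which both opt out and agent 3 plays a best reply. Since $w=u_1+u_2$, we get $G=0$.

EXAMPLE 2.10. The status quo cannot be omitted either. Let $N=2$, let $\theta=\pm1$ with equal probabilities, and let there be just three outcomes, with payoffs

$$(u_1,u_2,w)=(0,\theta,1),\qquad(-\theta,0,1),\qquad(1/4,1/4,0).$$

Define $G$, $P$ and $D$ as before, using lotteries on these outcomes. The third outcome shows that Assumption 2.1 holds and $D=\{0\}$, so (2.11) would give $G=P$.

Given $I$, choose the first outcome if the conditional mean of $\theta$ at the reported types is nonnegative, and the second otherwise. If only agent 1 opts out, choose the first outcome. If only agent 2 does, choose the second, and if both do, the third. This mechanism is participation secure. Both agents rank the first two outcomes in the same way in each state, so truthful reporting is an equilibrium. Hence $P=1$.

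Now take any mechanism. When both agents opt out, participation security forces the probabilities of the three outcomes to satisfy $p_1,p_2\le p_3/4$, so that $p_3\ge2/3$. Without information, each agent's payoff at any action profile is $p_3/4$. A profile maximizing $p_3$ is therefore an equilibrium, and $G\le1/3$.
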